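\documentclass[preprint,12pt,3p]{elsarticle}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{mathptmx}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\journal{}

\begin{document}

\begin{frontmatter}

\title{On hydroelastic solitary waves with large amplitude and arbitrary subcritical speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two-dimensional irrotational solitary waves under a thin elastic plate, described by the full Euler equations and the nonlinear bending law of Plotnikov and Toland. The known existence theorems concern waves of small amplitude, whose speed is close to the minimum phase speed $c_{\min}$. When the depth is at most half the flexural length of the plate, we obtain a solitary wave for every speed in $]0,c_{\min}[$. As the speed tends to zero, the amplitude approaches the whole depth of the fluid.
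\end{abstract}

\begin{keyword}
\MSC 76B25 \sep 74F10 \sep 35R35 \sep 58E05
\end{keyword}

\end{frontmatter}

\section{Introduction}

A sheet of floating ice responds to a moving disturbance like a thin elastic plate resting on an ideal fluid (see \cite{SHKL}). In the model of Plotnikov and Toland \cite{PlT}, a plate of flexural rigidity $\mathcal{D}$ exerts on the fluid the pressure
\[
\mathcal{D}\Big(\kappa_{\sigma\sigma}+\frac{1}{2}\kappa^{3}\Big),
\]
where $\kappa$ is its curvature and $\sigma$ the arclength. Suppose that the fluid has density $\rho$ and undisturbed depth $d$, and that a two-dimensional irrotational wave travels on it with speed $c$. The motion depends on the two numbers
\[
\alpha=\frac{c^{2}}{g\,d},\qquad \gamma=\frac{\mathcal{D}}{\rho\, g\, d^{4}}=\Big(\frac{\ell}{d}\Big)^{4},
\]
where $g$ is the acceleration of gravity and $\ell$ is called the \emph{flexural length}. We take $d$ and $c$ as units and move with the wave. The fluid then fills $\Omega=\{0<y<h(x)\}$, and its stream function solves
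\begin{equation}
\label{P}
\begin{cases}
\Delta\psi=0&\text{in $\Omega$},\\
\psi=0&\text{on $y=0$},\\
\psi=1&\text{on $y=h(x)$},\\[2pt]
\gamma\big(\kappa_{\sigma\sigma}+\frac{1}{2}\kappa^{3}\big)+h-1+\dfrac{\alpha}{2}\big(|\nabla\psi|^{2}-1\big)=0&\text{on $y=h(x)$},
\end{cases}
\end{equation}
with $\kappa=h''(1+h'^{2})^{-3/2}$. A \emph{solitary wave} is a solution such that the elevation $\eta:=h-1$ tends to zero at infinity and is not identically zero.

The linearisation of \eqref{P} at the uniform flow has a solution with wave number $\xi$ when $\alpha\,\xi\coth\xi=1+\gamma\,\xi^{4}$. The minimum phase speed $c_{\min}$ therefore corresponds to
\begin{equation}
\label{astar}
\alpha_{*}:=\min_{\xi>0}\,(1+\gamma\,\xi^{4})\,\frac{\tanh\xi}{\xi}<1,
\end{equation}
and the speeds with $\alpha<\alpha_{*}$ are called \emph{subcritical}. At such speeds no linear wave can be radiated. One is led to ask whether each of them is the speed of a solitary wave, and in particular whether solitary waves of large amplitude exist.

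Problem \eqref{P} is variational. If $\psi$ is regarded as a function of $h$ through the first three equations, the fourth is formally the Euler--Lagrange equation of
\begin{equation}
\label{action}
\frac{\gamma}{2}\int\kappa^{2}\dd\sigma+\frac{1}{2}\int\eta^{2}\dd x-\frac{\alpha}{2}\iint_{\Omega}|\nabla(y-\psi)|^{2}\dd x\dd y .
\end{equation}

Let us review what is known, beginning with periodic waves. Toland \cite{T08} and Baldi and Toland \cite{BT} obtained them by variational methods, for sheets whose stored energy is sufficiently coercive. Akers \emph{et al.}\ \cite{AAS} constructed global branches of periodic interfacial hydroelastic waves.

Most of the information on solitary waves is asymptotic or numerical. P\u{a}r\u{a}u and Dias \cite{PD} derived a nonlinear Schr\"odinger equation for the response of an ice plate near $c_{\min}$, and Milewski \emph{et al.}\ \cite{MVW} computed solitary waves on deep water; both papers use a simpler bending law. For the model considered here, Guyenne and P\u{a}r\u{a}u \cite{GP12,GP14} computed large waves of depression, travelling well below $c_{\min}$, in infinite and in finite depth.

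The rigorous results closest to ours are the following. Groves \emph{et al.}\ \cite{GHW} proved that \eqref{P} has solitary waves by locally minimising the energy at small fixed momentum. Il'ichev and Tomashpolskii \cite{IT} and Ahmad and Groves \cite{AG} used spatial dynamics and a centre manifold reduction. These results apply in a wide range of depths, but they all produce waves of small amplitude, with $\alpha$ in an unspecified neighbourhood of $\alpha_{*}$. As far as we are aware, no solitary solution of \eqref{P} has been shown to exist outside this regime.

Our main result covers the whole subcritical interval, as soon as $d\le\ell/2$.

\begin{theorem}
\label{main}
Let $\gamma\ge 16$. For every $\alpha\in\ ]0,\alpha_{*}[$, problem \eqref{P} has a smooth solitary wave with $\eta\in H^{2}(\R)$ and $\nabla(y-\psi)\in L^{2}(\Omega)$. It satisfies
\begin{equation}
\label{mainb}
\frac{\alpha}{2}\le\inf_{\R}h\le\frac{11}{10}\sqrt{\alpha},\qquad h\le 2,\qquad h'^{2}\le\frac{1}{5}.
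\end{equation}
\end{theorem}

By \eqref{mainb}, the trough approaches the bed as $c\to 0$, so the amplitude comes arbitrarily close to the largest value that a depression can have. For sea ice $1.5$ metres thick, $\ell$ is about $20$ metres and the theorem applies to depths up to about $10$ metres. The number $16$ comes from our estimates and we do not claim that it is optimal; for $\gamma<16$ the problem remains open. Some restriction on the depth is to be expected for waves that are graphs, since the slow deep water waves computed in \cite{GP12} overhang.

We now comment on the proof. The central issue is to keep a family of waves localised once it has left the perturbative regime. Two strategies are commonly used for this purpose.
\begin{itemize}
\item
Global bifurcation produces large solitary gravity waves, see Amick and Toland \cite{AT}, Wheeler \cite{Wh}, Chu \emph{et al.}\ \cite{CWZ} and the survey \cite{survey}. Compactness comes from the monotonicity of the profile on each side of the crest, which is preserved thanks to the maximum principle. Under a plate the boundary condition is of fourth order and the waves have oscillating tails, so this mechanism is missing.
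\item
The functional \eqref{action} has a mountain pass geometry when $\alpha<\alpha_{*}$, but there is no evident bound for its $(PS)$ sequences. Struwe's monotonicity trick supplies one only for almost every speed, as in \cite{SvdB,BR}, and reaching the remaining speeds is a separate problem. For the planar Gross--Pitaevskii equation it was solved only recently by Gui \emph{et al.}\ \cite{GLQW}, through an estimate involving the Morse index.
\end{itemize}

We use instead an idea that Liu and Mosconi \cite{LM}, building on Jeanjean \cite{Je}, devised for the Schr\"odinger--Poisson system. They compose the functional with a dilation of ratio $e^{s}$, add the term $s^{2}/2$, and treat $s$ as a further unknown. In this way the Pohozaev identity becomes part of the critical point equation.

We apply this construction to waves of period $Le^{s}$, where $L$ is large. The role of the Pohozaev functional is played by the \emph{flow force} of Benjamin and Lighthill \cite{BL}, which is a first integral of \eqref{P}. Let $R$ denote its excess over the value it has in the uniform flow. The derivative of the augmented functional with respect to $s$ is $s-Le^{s}R$. In \cite{LM} criticality forces $s=0$; here it gives
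\[
R=\frac{s\,e^{-s}}{L}\le\frac{1}{L},
\]
whatever the value of $s$. This one-sided inequality yields pointwise bounds on the depth, slope and curvature of the wave (Proposition \ref{bounds}). Under these bounds an inequality of Ambrosetti--Rabinowitz type \cite{AR} holds up to the exact threshold $\alpha_{*}$ (Theorem \ref{coercive}). It controls both $s$ and the energy, and we can let $L\to+\infty$. We also use a truncation of the functional. The combination of truncation and long periods is classical in the theory of solitary waves; see Turner \cite{Tu} and Buffoni \cite{Bu}.

Section 2 contains the a priori estimates for periodic waves. In Section 3 we study the augmented functional and prove Theorem \ref{main}.

\section{The periodic problem}

From now on $\gamma\ge 16$ and $\alpha\in\ ]0,\alpha_{*}[$ are fixed. The bending energy is $\frac{\gamma}{2}\int(1+h'^{2})^{-5/2}h''^{2}\dd x$, which degenerates at large slopes, so we modify it. Choose a smooth, concave, non-decreasing function $\tau:[0,+\infty[\ \to[0,1/4]$ with $\tau(r)=r$ for $r\le 1/5$, and set
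\[
a(p)=\big(1+\tau(p^{2})\big)^{-5/4}.
\]
Since $r\,\tau'(r)\le\tau(r)\le 1/4$, we have
\begin{equation}
\label{ea}
\frac{3}{4}\le a\le 1,\qquad \big(p\,a(p)\big)'=a(p)\left(1-\frac{5}{2}\,\frac{p^{2}\tau'(p^{2})}{1+\tau(p^{2})}\right)\ge\frac{a(p)}{2}.
\end{equation}

Let $h\in H^{2}_{\rm loc}(\R)$ be positive and $\Lambda$-periodic, and let $\psi$ be the periodic solution of the first three equations in \eqref{P}. All integrals are taken over one period. We write $|\cdot|_{2}$ for the $L^{2}$-norm and
\[
\|\eta\|^{2}=\int\big[\gamma\,\eta''^{2}+\eta^{2}\big]\dd x,\qquad \|\eta\|_{C^{j}}=\max_{\R}\sum_{i\le j}|\eta^{(i)}| .
\]
By boundary regularity \cite[Section 8.11]{GT}, the speed $q=|\nabla\psi|$ is H\"older continuous on $\overline{\Omega}$. When $q$ appears as a function of $x$ alone, it is evaluated on the surface. The truncated functional is
\[
J(h)=\frac{1}{2}\int\big[\gamma\, b^{2}+\eta^{2}\big]\dd x-\frac{\alpha}{2}K(h),\qquad b:=a(h')\,h'',\qquad K(h):=\iint_{\Omega}|\nabla(y-\psi)|^{2}\dd x\dd y .
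\]

The number $K(h)$ is the least Dirichlet integral of a periodic function equal to $0$ on the bed and to $\eta$ on the surface. The Cauchy--Schwarz inequality on vertical segments and the competitor $y-y/h$ give
\begin{equation}
\label{K1}
\int\frac{\eta^{2}}{h}\dd x\le K(h)\le\int\frac{1}{h}\Big[\eta^{2}+\frac{h'^{2}}{3}\Big]\dd x .
\end{equation}
Let $\zeta_{0}$ be the periodic harmonic function on $\R\times\ ]0,1[$ with boundary values $0$ and $\eta$, and let $K_{0}(\eta)$ be its Dirichlet integral. This is the quadratic form with symbol $\xi\coth\xi$. By \eqref{astar}, and using the competitor $\zeta_{0}(x,y/h)$, we get
\begin{equation}
\label{K2}
\alpha_{*}K_{0}(\eta)\le\|\eta\|^{2},\qquad K(h)\le\big(1+C\|\eta\|_{C^{1}}\big)K_{0}(\eta)\quad\text{if $\|\eta\|_{C^{1}}\le\frac12$},
\end{equation}
with $C$ independent of $\Lambda$.

In the variables $(x/\Lambda,y/h)$, the Dirichlet integral becomes a coercive form on a fixed space. Its coefficients depend smoothly, in $L^{\infty}$, on $\Lambda$ and on $h(\Lambda\,\cdot)\in C^{1}$. Hence $K$ is a smooth function of these two variables. Hadamard's formula reads $\langle DK(h),v\rangle=\int(1-q^{2})\,v\dd x$, so that
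\begin{equation}
\label{DJ}
\langle DJ(h),v\rangle=\gamma\int b\,\big(a(h')\,v'\big)'\dd x+\int\Big[\eta+\frac{\alpha}{2}(q^{2}-1)\Big]v\dd x .
\end{equation}
At a critical point, the du Bois-Reymond lemma shows that $b\in C^{1}$ and
\begin{equation}
\label{EL}
S'+\eta+\frac{\alpha}{2}(q^{2}-1)=0,\qquad S:=\gamma\,a(h')\,b' .
\end{equation}
Alternating \eqref{EL} with Schauder estimates for $\psi$, we see that $h$ and $\psi$ are smooth. We call \emph{periodic wave} any smooth, positive, periodic solution of \eqref{EL}.

If $h'^{2}\le 1/5$, the truncation has no effect. Indeed, with $\theta=\arctan h'$ we then have $b=\kappa/\sqrt{\cos\theta}$, whence
\[
S=\gamma\Big(\kappa_{\sigma}\cos\theta+\frac12\kappa^{2}\sin\theta\Big),\qquad S'=\gamma\Big(\kappa_{\sigma\sigma}+\frac12\kappa^{3}\Big),
\]
and \eqref{EL} is the last equation of \eqref{P}.

We will use the notation
\[
m=\min h,\qquad M=\max h,\qquad p_{0}=\max|h'|,\qquad \Phi(x)=\int_{0}^{h(x)}\big[\psi_{y}^{2}-\psi_{x}^{2}\big]\dd y .
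\]
The first two lemmas do not involve the equation for $h$.

\begin{lemma}
\label{flow}
If $h$ is smooth, positive and periodic, then $\psi_{y}>0$ on $\overline{\Omega}$ and
\begin{equation}
\label{Phi}
\Phi'=-h'q^{2},\qquad h\,\Phi\ge\max\Big\{\frac{4}{\pi^{2}},\,1-\frac{p_{0}^{2}}{3}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
By Hopf's lemma $\psi_{y}>0$ on $\partial\Omega$, hence also in $\Omega$. The holomorphic function $w=\psi_{y}+i\psi_{x}$ of $z=x+iy$ can thus be written as $w=q\,e^{-i\theta}$, with $\theta$ harmonic, $\theta=0$ on the bed and $\theta=\arctan h'$ on the surface. By the maximum principle,
\[
|\theta|\le\theta_{0}\,\psi,\qquad \theta_{0}:=\arctan p_{0}.
\]
The form $w^{2}\dd z$ is closed and is real on the bed. Therefore $\Phi(x)=\operatorname{Im}\int w^{2}\dd z$ along any path from the bed to $(x,h(x))$. On the surface $\operatorname{Im}(w^{2}\dd z)=-h'q^{2}\dd x$, which is the first claim.

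Now take as the path the integral curve of $\nabla\psi$ ending at $(x,h(x))$, parametrised by $\psi$. On it $\mathrm{d}z=i\dd\psi/w$, so
\[
\Phi(x)=\int_{0}^{1}q\cos\theta\dd\psi,\qquad h(x)=\int_{0}^{1}\frac{\cos\theta}{q}\dd\psi .
\]
The Cauchy--Schwarz inequality gives $h\,\Phi\ge\big(\int_{0}^{1}\cos(\theta_{0}t)\dd t\big)^{2}$. The last integral is at least $2/\pi$ and at least $1-\theta_{0}^{2}/6$, and $\theta_{0}\le p_{0}$.
\end{proof}

\begin{lemma}
\label{barrier}
If $h$ is smooth, positive and periodic, and $\kappa\le k$ for some $k>0$, then
\[
q\le\frac{1}{h}+\frac{k}{3}\qquad\text{on the surface}.
\]
\end{lemma}

\begin{proof}
Consider the disc of radius $1/k$ tangent from above to the surface at $(x_{0},h(x_{0}))$. The derivative with respect to $x$ of the sine of the inclination equals $\kappa$ along the surface, and equals $k$ along the lower semicircle. Hence the whole disc lies above the surface, and a fortiori above the bed. Its centre is therefore $x_{1}+i\,k^{-1}\cosh\mu$ for some $x_{1}\in\R$ and $\mu>0$, and
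\[
\cosh\mu\le 1+k\,h(x_{0}).
\]
Set $z_{\pm}=x_{1}\pm i\,k^{-1}\sinh\mu$. The function
\[
\tilde\psi(z)=\frac{1}{\mu}\log\frac{|z-z_{-}|}{|z-z_{+}|}
\]
vanishes on the bed and at infinity, equals $1$ on the circle, and is harmonic in between. Thus $\tilde\psi\le\psi$ in $\Omega$, with equality at the point of tangency, where consequently $q\le|\nabla\tilde\psi|$. On the circle $|z-z_{-}|\,|z-z_{+}|=2y/k$, so $|\nabla\tilde\psi|=\sinh\mu/(\mu\,y)$ there. We conclude by the inequality $\sinh\mu/\mu\le 1+(\cosh\mu-1)/3$.
\end{proof}

Let now $h$ be a periodic wave and define
\begin{equation}
\label{defR}
N=\frac{\gamma}{2}\,b^{2}-S\,h',\qquad R=N-\frac{\eta^{2}}{2}+\frac{\alpha}{2}\big(\Phi+h-2\big).
\end{equation}
Since $\gamma\,b\,b'=S\,h''$, we have $N'=-S'h'$. By \eqref{EL} and \eqref{Phi}, $R$ is then constant. It is the excess flow force mentioned in the Introduction.

The next estimate rests on the fact that a solution starting from too high a crest keeps descending until it meets the bed. Arguments of this kind are familiar for fourth order ordinary differential equations, see \cite{BCT,PT}.

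\begin{lemma}
\label{crest}
Every periodic wave satisfies
\begin{equation}
\label{osc}
M-m\le\frac{3}{2}\Big(1+\frac{\alpha}{2}-m\Big).
\end{equation}
\end{lemma}

\begin{proof}
Set $\delta=M-1-\alpha/2$. Inequality \eqref{osc} is equivalent to $M-m\ge 3\delta$, so we may assume $\delta>0$. After a translation and possibly a reflection, $h(0)=M$ and $S(0)\le 0$. Moreover $h'(0)=0$ and $b(0)\le 0$. With $r=M-h$, equation \eqref{EL} gives
\[
S'\le r-\delta .
\]
Hence $S$, and then $b$, are negative immediately to the right of $0$. Let $x_{1}$ be the first positive zero of $b$, which exists by periodicity. On $]0,x_{1}]$ the functions $r$, $|h'|$ and, by \eqref{ea}, $|h'|\,a(h')$ are positive and increasing. We take $r\in\ ]0,r_{1}]$ as the independent variable, where $r_{1}=r(x_{1})$.

Let $C_{1}$ be the value of $1/|h'|$ at $r=\min\{\delta,r_{1}\}$. By monotonicity,
\[
\frac{\mathrm{d}S}{\mathrm{d}r}\le\frac{r-\delta}{|h'|}\le C_{1}(r-\delta),\qquad\text{so}\qquad S\le\frac{C_{1}}{2}\,r\,(r-2\delta).
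\]
In the same way, if $C_{2}$ is the value of $1/(\gamma\,|h'|\,a(h'))$ at $r=\min\{2\delta,r_{1}\}$, then
\[
\frac{\mathrm{d}b}{\mathrm{d}r}=\frac{S}{\gamma\,|h'|\,a(h')}\le\frac{C_{1}C_{2}}{2}\,r\,(r-2\delta),\qquad\text{so}\qquad b\le\frac{C_{1}C_{2}}{6}\,r^{2}(r-3\delta).
\]
Since $b(x_{1})=0$, we obtain $3\delta\le r_{1}\le M-m$.
\end{proof}

To bound the slope we use the first integral on the intervals of monotonicity, in the spirit of Peletier and Troy \cite{PT}.

\begin{lemma}
\label{slope}
If a periodic wave satisfies $2N\le\gamma\,k^{2}$ everywhere, with $k>0$, then
\[
|b|\le k,\qquad p_{0}^{2}\le\frac{k}{2}\,(M-m).
\]
\end{lemma}

\begin{proof}
We may assume $p_{0}>0$. On the set $\{h'\ne 0\}$, the function $Q=(b^{2}-k^{2})/|h'|$ satisfies
\[
Q'=\frac{|h'|'}{h'^{2}}\Big(k^{2}-\frac{2N}{\gamma}\Big).
\]
Start from any point of this set and move in the direction in which $|h'|$ increases, until $h''=0$. Along the way $Q$ does not decrease, and its final value is at most $-k^{2}/p_{0}$. Therefore
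\begin{equation}
\label{bk}
b^{2}\le k^{2}\Big(1-\frac{|h'|}{p_{0}}\Big)
\end{equation}
on $\{h'\ne 0\}$. The same holds on the closure of this set, and $b=0$ outside the closure. This proves the first claim.

Let $I$ be a component of $\{h'\ne 0\}$ on which $|h'|$ attains the value $p_{0}$. Then $|h'|$ takes each value in $]0,p_{0}[$ at least twice on $I$. By \eqref{bk} and $|b|\ge\frac34|h''|$,
\[
M-m\ge\int_{I}|h'|\dd x\ge 2\cdot\frac{3}{4k}\int_{0}^{p_{0}}\frac{p\dd p}{\sqrt{1-p/p_{0}}}=\frac{2p_{0}^{2}}{k}.\qedhere
\]
\end{proof}

\begin{proposition}
\label{bounds}
Every periodic wave with $R\le 10^{-3}$ satisfies
\begin{equation}
\label{eb}
\frac{\alpha}{2}\le h\le 2,\qquad h'^{2}<\frac{1}{5},\qquad |\kappa|\le 0.26,\qquad q\le\frac{1}{h}+0.09\le\frac{6}{5h}.
\end{equation}
In particular it solves \eqref{P}.
\end{proposition}

\begin{proof}
By \eqref{defR} and \eqref{Phi},
\[
2N-2R=\eta^{2}+\alpha(2-h)-\alpha\,\Phi\le 1+(2-h)(\alpha-h)-\frac{4\alpha}{\pi^{2}h}.
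\]
The right hand side is at most $1$ where $\alpha\le h\le 2$. The same is true where $h\le\alpha$, because there
\[
h\,(2-h)(\alpha-h)\le\alpha\,h\,(2-h)(1-h)\le\frac{2\alpha}{3\sqrt{3}}<\frac{4\alpha}{\pi^{2}}.
\]
Where $h\ge 2$ we have $2N-2R\le\eta^{2}$. Hence
\begin{equation}
\label{eN}
2N\le 0.002+\max\{1,\eta^{2}\}.
\end{equation}

Lemma \ref{crest} gives $M\le 9/4$. By \eqref{eN} and $\gamma\ge 16$, Lemma \ref{slope} applies with $k=0.32$, and so $p_{0}^{2}\le 0.36$. Thus $h\,\Phi\ge 0.88$ by \eqref{Phi}. At a minimum point of $h$ we have $N=\gamma\,b^{2}/2\ge 0$, and \eqref{defR} yields
\[
0\le 2R\,m+(1-m)^{2}(m-\alpha)+0.12\,\alpha .
\]
If $m\le\alpha/2$, the right hand side would be at most $(0.001-0.125+0.12)\,\alpha<0$. So $m>\alpha/2$.

Going back to \eqref{osc}, we find
\[
M-m\le\frac32,\qquad M\le\frac{3}{2}+\frac{3\alpha}{4}-\frac{m}{2}\le 2 .
\]
Now \eqref{eN} allows the choice $k=0.26$ in Lemma \ref{slope}. This gives $p_{0}^{2}\le 0.195$ and then $|\kappa|\le|b|\le 0.26$. The bound on $q$ follows from Lemma \ref{barrier} and $h\le 2$.
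\end{proof}

We turn to integral estimates. In the combination $3K(h)-\langle DK(h),\eta\rangle$, the quadratic part is $K_{0}(\eta)$ and the cubic part cancels. The next result bounds the remainder, with no loss in the coefficient of $K_{0}$. This is what will allow $\alpha$ to be arbitrarily close to $\alpha_{*}$.

\begin{proposition}
\label{kinetic}
If $h$ is smooth, periodic and satisfies \eqref{eb}, then
\begin{align}
3K(h)-\langle DK(h),\eta\rangle&\le K_{0}(\eta)+7\int h'^{2}h''^{2}\dd x,\label{k1}\\
\langle DK(h),\eta\rangle&\le\Big(1+\max_{x}q(x)\Big)K(h).\label{k2}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: an exact computation.} Following Dubreil-Jacotin \cite{DJ}, we use $t=\psi$ as vertical coordinate and write $y=t+\zeta(x,t)$. Then $\zeta(x,0)=0$, $\zeta(x,1)=\eta(x)$, and
\[
\psi_{y}=\frac{1}{1+\zeta_{t}},\qquad \psi_{x}=-\frac{\zeta_{x}}{1+\zeta_{t}}.
\]
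Set
\[
E=\frac{\zeta_{x}^{2}+\zeta_{t}^{2}}{1+\zeta_{t}},\qquad \bar E(x)=\int_{0}^{1}E\dd t,\qquad T=\frac{\zeta_{x}^{2}}{1+\zeta_{t}}=\frac{\psi_{x}^{2}}{\psi_{y}}.
\]
Jensen's inequality gives $\bar E\ge\eta^{2}/h$. In this step, double integrals are taken in $\mathrm{d}x\dd t$.

For $\lambda$ near $1$, the function taking the value $\lambda\zeta(x,t)$ at the point $(x,t+\lambda\zeta(x,t))$ is a competitor for $K(1+\lambda\eta)$. Hence
\[
K(1+\lambda\eta)\le\iint\frac{\lambda^{2}|\nabla\zeta|^{2}}{1+\lambda\zeta_{t}},
\]
with equality for $\lambda=1$. The two sides thus have the same derivative at $\lambda=1$, and
\[
K(h)=\iint E,\qquad \langle DK(h),\eta\rangle=\iint E\,(1+\psi_{y}).
\]
The harmonic function $\psi_{y}$ extends evenly across the bed, so it attains its maximum on the surface. This proves \eqref{k2}. Moreover,
\begin{equation}
\label{k3}
3K(h)-\langle DK(h),\eta\rangle=\iint E\,(2-\psi_{y})=\iint\big[|\nabla\zeta|^{2}-E^{2}+E\,T\big].
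\end{equation}

The form
\[
\psi_{y}\dd x-\psi_{x}\dd y=(E+1-\zeta_{t})\dd x+\zeta_{x}\dd t
\]
is closed, which means that $\Delta\zeta=E_{t}=(E-\bar E)_{t}$. Testing this equation with $\zeta-\zeta_{0}$, which vanishes for $t=0$ and $t=1$, we obtain
\[
\iint|\nabla\zeta|^{2}-K_{0}(\eta)=\iint|\nabla(\zeta-\zeta_{0})|^{2}\le\iint(E-\bar E)^{2}=\iint E^{2}-\int\bar E^{2}\dd x .
\]
Let $T^{*}(x)$ be the maximum of $T$ on the vertical segment over $x$, and let $A=|\bar E|_{2}$. From \eqref{k3} we deduce
\begin{equation}
\label{k4}
3K(h)-\langle DK(h),\eta\rangle\le K_{0}(\eta)-A^{2}+A\,|T^{*}|_{2}.
\end{equation}

\emph{Step 2: the estimate of $T^{*}$.} We return to the variables $(x,y)$. Being a convex function of the harmonic vector field $\nabla\psi$, the function $T$ is subharmonic. It vanishes on the bed, and on the surface $T=h'^{2}\psi_{y}\le\frac65h'^{2}/h$ by \eqref{eb}. Put $f=(h'/h)^{2}$, and let $G$ be the periodic function vanishing on $\partial\Omega$ such that $y\,f(x)+G$ is harmonic. The maximum principle gives $T\le\frac65(y\,f+G)$, so that
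\begin{equation}
\label{k5}
T^{*}\le\frac{6}{5}\Big(\frac{h'^{2}}{h}+G^{*}\Big),\qquad G^{*}(x):=\max_{y}|G(x,y)|.
\end{equation}
Define non-negative numbers $Z_{1},Z_{2},B$ by
\[
Z_{1}^{2}=\iint_{\Omega}h\,G_{x}^{2},\qquad Z_{2}^{2}=\iint_{\Omega}h\,G_{y}^{2},\qquad B^{2}=\iint_{\Omega}h\,y^{2}f'^{2}=\frac13\,|h^{2}f'|_{2}^{2}.
\]
Since $G$ vanishes at both ends of each vertical segment, the one-dimensional Sobolev and Poincar\'e inequalities give
\[
|G^{*}|_{2}\le\frac{Z_{2}}{2},\qquad \iint_{\Omega}\frac{h'^{2}G^{2}}{h}\le\frac{Z_{2}^{2}}{5\pi^{2}}\le\frac{Z_{2}^{2}}{49}.
\]
We test $\Delta(y\,f+G)=0$ with $h\,G$. As $\int_{0}^{h}G_{y}\dd y=0$, the result is
\[
Z_{1}^{2}+Z_{2}^{2}=-\iint_{\Omega}\big[h'G\,G_{x}+y\,f'\,(h\,G_{x}+h'G)\big]\le\Big(B+\frac{Z_{2}}{7}\Big)Z_{1}+\frac{B\,Z_{2}}{7}.
\]
Consequently
\[
Z_{2}^{2}\le\frac14\Big(B+\frac{Z_{2}}{7}\Big)^{2}+\frac{B\,Z_{2}}{7}.
\]
This forces $Z_{2}\le\frac23B$, for otherwise the right hand side would be less than $0.9\,Z_{2}^{2}$.

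Set $P=|h'^{2}/h|_{2}$ and $Y=|h'h''|_{2}$. Since $h^{2}f'=2h'h''-2h'^{3}/h$ and $|h'|\le 1/2$, we get
\[
|G^{*}|_{2}\le\frac{|h^{2}f'|_{2}}{3\sqrt3}\le\frac{2Y+P}{5}.
\]
By \eqref{k5},
\begin{equation}
\label{k6}
|T^{*}|_{2}\le\frac{36}{25}P+\frac{12}{25}Y\le\frac32P+\frac12Y .
\end{equation}

\emph{Step 3: interpolation.} Using $(\eta/h)'=h'/h^{2}$ and $\eta^{2}/h\le\bar E$, we have
\[
P^{2}=\int h'^{3}\Big(\frac{\eta}{h}\Big)'\dd x=-3\int\frac{\eta}{h}\,h'^{2}h''\dd x\le 3Y\left(\int\frac{\eta^{2}}{h}\,\frac{h'^{2}}{h}\dd x\right)^{\frac12}\le 3Y\sqrt{A\,P}.
\]
Thus $P^{3}\le A\,(3Y)^{2}$, and $P\le A/3+2Y$ by the arithmetic-geometric mean inequality. Then \eqref{k6} gives $|T^{*}|_{2}\le\frac12A+\frac72Y$, whence
\[
-A^{2}+A\,|T^{*}|_{2}\le-\frac12A^{2}+\frac72A\,Y\le\frac{49}{8}\,Y^{2}.
\]
Inserting this in \eqref{k4} proves \eqref{k1}.
\end{proof}

\begin{theorem}
\label{coercive}
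Every periodic wave with $R\le 10^{-3}$ satisfies
\[
J(h)\ge\frac16\Big(1-\frac{\alpha}{\alpha_{*}}\Big)\|\eta\|^{2}.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{bounds} the truncation is not active, so
\begin{equation}
\label{nehari}
0=\langle DJ(h),\eta\rangle=\int\left[\gamma\,\frac{1-\frac32h'^{2}}{(1+h'^{2})^{7/2}}\,h''^{2}+\eta^{2}\right]\mathrm{d}x-\frac{\alpha}{2}\,\langle DK(h),\eta\rangle .
\end{equation}
Subtracting twice this identity from $6J(h)$, we find
\[
6J(h)=\int\left[\gamma\,\frac{1+6h'^{2}}{(1+h'^{2})^{7/2}}\,h''^{2}+\eta^{2}\right]\mathrm{d}x-\alpha\big(3K(h)-\langle DK(h),\eta\rangle\big).
\]
For $0\le r\le 1/5$ it holds $(1+r/2)(1+r)^{7/2}\le 1+6r$. Indeed, the left hand side is convex, and the inequality is true at both endpoints because $(6/5)^{7/2}<2$. By \eqref{k1},
\[
6J(h)\ge\|\eta\|^{2}-\alpha\,K_{0}(\eta)+\Big(\frac{\gamma}{2}-7\alpha\Big)\int h'^{2}h''^{2}\dd x .
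\]
The last term is non-negative, and \eqref{K2} concludes the proof.
\end{proof}

The identity \eqref{nehari} also bounds the amplitude from below.

\begin{lemma}
\label{amplitude}
There exists $\eps_{0}>0$, depending only on $\alpha$ and $\gamma$, such that every periodic wave $h\not\equiv 1$ with $R\le 10^{-3}$ satisfies
\[
\|\eta\|_{C^{2}}\ge\eps_{0},\qquad \min\{m,1\}\le\frac{11}{10}\sqrt{\alpha}.
\]
\end{lemma}

\begin{proof}
Suppose that $\eps=\|\eta\|_{C^{2}}\le 1/2$. Lemma \ref{barrier} gives $q\le 1+C\eps$ on the surface. From \eqref{nehari}, \eqref{k2} and \eqref{K2} we then get
\[
(1-C\eps)\,\|\eta\|^{2}\le(1+C\eps)\,\frac{\alpha}{\alpha_{*}}\,\|\eta\|^{2},
\]
with $C$ an absolute constant. Since $\alpha<\alpha_{*}$, the number $\eps$ cannot be too small.

For the second claim let $m_{1}=\min\{m,1\}$ and $W=\int[4h''^{2}+\eta^{2}]\dd x>0$. As $h'^{2}\le 1/5$ and $\gamma\ge 16$, the first integral in \eqref{nehari} is at least $W$. Moreover $\int h'^{2}\dd x=-\int\eta\,h''\dd x\le W/4$. By \eqref{k2}, \eqref{eb} and \eqref{K1},
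\[
W\le\frac{\alpha}{2}\cdot\frac{2.09}{m_{1}}\cdot\frac{13\,W}{12\,m_{1}}.
\]
Hence $m_{1}^{2}\le 1.14\,\alpha$.
\end{proof}

\section{The augmented functional}

The uniform estimates of the previous section require an upper bound on $R$. We now construct long periodic waves that obey it. We will use the following form of the minimax principle, see Willem \cite[Theorem 2.8]{Wi}.

\begin{theorem}
\label{minimax}
Let $I$ be a $C^{1}$ functional on a Banach space, and let $\Gamma$ be the set of continuous paths $\omega$, defined on $[0,1]$, joining two given points $z_{0}$ and $z_{1}$. Suppose that
\[
c:=\inf_{\omega\in\Gamma}\max I\circ\omega>0\ge\max\{I(z_{0}),I(z_{1})\}.
\]
If $0<\eps<c/2$ and $\omega\in\Gamma$ satisfies $\max I\circ\omega\le c+\eps$, then there exists $z$ such that
\[
|I(z)-c|\le 2\eps,\qquad \operatorname{dist}\big(z,\omega([0,1])\big)\le 2,\qquad \|DI(z)\|\le 8\eps .
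\]
\end{theorem}

Let $X=H^{2}(\R/\mathbb{Z})$ and let $X_{+}$ be the open set of its positive elements. Fix $L\ge 10^{3}$. To each $(s,u)\in\R\times X$ we associate
\begin{equation}
\label{hu}
\Lambda=L\,e^{s},\qquad h(x)=u(x/\Lambda).
\end{equation}
Following \cite{LM}, we define on $\R\times X_{+}$ the functional
\[
\tilde J(s,u)=\frac{s^{2}}{2}+J(h),
\]
where $J$ is computed over a period of length $\Lambda$. By the discussion preceding \eqref{DJ}, it is of class $C^{1}$.

\begin{proposition}[Pohozaev identity]
\label{poz}
If $\partial_{u}\tilde J(s,u)=0$, then $h$ is a periodic wave and
\begin{equation}
\label{ds}
\partial_{s}\tilde J(s,u)=s-L\,e^{s}R .
\end{equation}
If in addition $|\partial_{s}\tilde J(s,u)|\le 1$, then $R\le 1/L$ and
\begin{equation}
\label{key}
\frac{s^{2}}{2}+\frac16\Big(1-\frac{\alpha}{\alpha_{*}}\Big)\|\eta\|^{2}\le\tilde J(s,u).
\end{equation}
\end{proposition}

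\begin{proof}
Clearly $DJ(h)=0$, so $h$ is a periodic wave. For $\lambda>0$, a change of variables gives
\[
J\big(h(\cdot/\lambda)\big)=\frac12\int\left[\frac{\gamma}{\lambda^{3}}\,a\Big(\frac{h'}{\lambda}\Big)^{2}h''^{2}+\lambda\,\eta^{2}\right]\mathrm{d}x-\frac{\alpha}{2}\min_{\chi}\iint_{\Omega}\Big[\frac{\chi_{x}^{2}}{\lambda}+\lambda\,\chi_{y}^{2}\Big]\dd x\dd y,
\]
where $\chi$ ranges over the competitors for $K(h)$. At $\lambda=1$ the minimiser is $\chi=y-\psi$, and the derivative of the minimum is
\[
\iint_{\Omega}\big[(1-\psi_{y})^{2}-\psi_{x}^{2}\big]\dd x\dd y=\int(\Phi+h-2)\dd x .
\]
The derivative of the bending term is
\[
-\frac{\gamma}{2}\int b^{2}\dd x-\gamma\int b\,\big(h'a(h')\big)'\dd x=-\int N\dd x .
\]
By \eqref{defR}, the total derivative is $-\Lambda R$, which proves \eqref{ds}.

If $|\partial_{s}\tilde J(s,u)|\le 1$, then $L\,R\le(1+s)\,e^{-s}\le 1$. Thus $R\le 10^{-3}$, and \eqref{key} follows from Theorem \ref{coercive}.
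\end{proof}

\begin{lemma}
\label{PS}
Let $(s_{n},u_{n})\in\R\times X_{+}$, with $\{s_{n}\}$ bounded.
\begin{enumerate}
\item
If $\{u_{n}\}$ is bounded in $X$ and $\min u_{n}\to 0$, then $\tilde J(s_{n},u_{n})\to-\infty$.
\item
If $\tilde J(s_{n},u_{n})\ge 0$ and $\partial_{u}\tilde J(s_{n},u_{n})\to 0$, then a subsequence converges to a point of $\R\times X_{+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case the functions $h_{n}$ are equi-Lipschitz and their minima tend to zero. Hence $\int\eta_{n}^{2}/h_{n}\dd x\to+\infty$, and the claim follows from \eqref{K1}.

In the second case we take $v=h_{n}$ in \eqref{DJ}. By \eqref{ea} and the positivity of $h_{n}$,
\[
o(1)\,\|u_{n}\|_{X}\ge\frac{\gamma}{2}\int b_{n}^{2}\dd x+\int h_{n}^{2}\dd x-\frac32\int h_{n}\dd x .
\]
So $\{u_{n}\}$ is bounded in $X$, and $\min u_{n}$ stays away from zero by the first part. Up to a subsequence, $s_{n}$ converges and $u_{n}\to u\in X_{+}$, weakly in $X$ and strongly in $C^{1}$. We now test $\partial_{u}\tilde J(s_{n},u_{n})$ with $u_{n}-u$. All the terms that do not contain $(u_{n}-u)''$ tend to zero, so
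\[
\int_{0}^{1}a(u_{n}')^{2}\,u_{n}''\,(u_{n}-u)''\dd x\to 0 .
\]
By weak convergence, the same holds with $u''$ in place of the factor $u_{n}''$. Since $a\ge 3/4$, we conclude that $u_{n}\to u$ in $X$.
\end{proof}

\begin{lemma}
\label{geometry}
There exist $r_{0}\in\ ]0,1/2]$, $c_{0},c_{1}>0$ and $L_{0}\ge 10^{3}$ such that the following holds for all $L\ge L_{0}$.
\begin{enumerate}
\item
$\tilde J(s,u)\ge 0$ if $\|\eta\|_{C^{1}}\le r_{0}$, and $\tilde J(s,u)\ge c_{0}$ if $\|\eta\|_{C^{1}}=r_{0}$.
\item
There is $u_{1}\in X_{+}$ such that $\tilde J(0,u_{1})<0$, and $\tilde J\le c_{1}$ on the segment from $(0,1)$ to $(0,u_{1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{K2} and $a(0)=1$, we can choose $r_{0}$, independent of the period, such that
\[
\tilde J(s,u)\ge\frac{s^{2}}{2}+\frac14\Big(1-\frac{\alpha}{\alpha_{*}}\Big)\|\eta\|^{2}\qquad\text{if $\|\eta\|_{C^{1}}\le r_{0}$}.
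\]
If $|s|\ge 1$, the right hand side is at least $1/2$. If $|s|\le 1$, then $\Lambda\ge 1$ and $\|\eta\|_{C^{1}}\le C\|\eta\|$ with an absolute constant. This proves the first claim.

By \eqref{K1},
\[
J(h)\le\frac12\int\Big[\gamma\,h''^{2}+\eta^{2}\Big(1-\frac{\alpha}{h}\Big)\Big]\dd x .
\]
Choose a smooth $h_{1}:\R\to[\alpha/2,1]$ such that $h_{1}-1$ has compact support, and $h_{1}=\alpha/2$ on an interval so long that the last integral, taken over $\R$, is negative. For large $L$ the support lies in $]-L/2,L/2[$, and the $L$-periodic extension of $h_{1}$ defines $u_{1}$. Since $K\ge 0$, we can take $c_{1}=\frac12\int_{\R}[\gamma\,h_{1}''^{2}+(h_{1}-1)^{2}]\dd x$.
\end{proof}

Estimate \eqref{key} is available only when $\partial_{u}\tilde J$ vanishes exactly. For this reason we first build a $(PS)$ sequence for $\tilde J$ consisting of periodic waves.

\begin{theorem}
\label{critical}
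For every $L\ge L_{0}$, the functional $\tilde J$ has a critical point $(s,u)$ with $u\not\equiv 1$ and $\tilde J(s,u)\le c_{1}$.
\end{theorem}

\begin{proof}
Let $\vartheta\in C^{1}(\R)$ be non-decreasing, with $\vartheta(r)=r$ for $r\ge 0$ and $\vartheta(r)=-1$ for $r\le-2$. Set $I=\vartheta\circ\tilde J$ on $\R\times X_{+}$, and $I=-1$ on the rest of $\R\times X$. By the first part of Lemma \ref{PS}, $I$ is constant near each boundary point of $\R\times X_{+}$. So $I\in C^{1}(\R\times X)$, and $I=\tilde J$ on the open set $\{I>0\}$.

Along any path from $(0,1)$ to $(0,u_{1})$, the quantity $\|\eta\|_{C^{1}}$ varies continuously from $0$ to a value larger than $r_{0}$. By Lemma \ref{geometry}, the minimax level $c$ of $I$ belongs to $[c_{0},c_{1}]$.

Fix $0<\eps<\min\{c/2,1/8\}$ and a path $\omega$ with $\max I\circ\omega\le c+\eps$. For each integer $j\ge 1$ we apply Theorem \ref{minimax} to this same path, using on $\R\times X$ the norm
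\[
\big(s^{2}+j^{-2}\|u\|_{X}^{2}\big)^{1/2}.
\]
We obtain points $(s_{j},u_{j})\in\R\times X_{+}$ with
\[
|\tilde J(s_{j},u_{j})-c|\le 2\eps,\qquad |\partial_{s}\tilde J(s_{j},u_{j})|\le 8\eps,\qquad \|\partial_{u}\tilde J(s_{j},u_{j})\|_{X^{*}}\le\frac{8\eps}{j}.
\]
The sequence $\{s_{j}\}$ is bounded, since each point lies within distance $2$ of the path. By Lemma \ref{PS} there is a limit point $(s^{\eps},u^{\eps})\in\R\times X_{+}$, and it satisfies
\[
|\tilde J(s^{\eps},u^{\eps})-c|\le 2\eps,\qquad |\partial_{s}\tilde J(s^{\eps},u^{\eps})|\le 8\eps,\qquad \partial_{u}\tilde J(s^{\eps},u^{\eps})=0 .
\]
Now \eqref{key} bounds $s^{\eps}$ independently of $\eps$. A second application of Lemma \ref{PS}, as $\eps\to 0$, gives a critical point $(s,u)$ at level $c$. If $u\equiv 1$, then \eqref{ds} would give $s=0$ and hence $c=0$, a contradiction.
\end{proof}

It only remains to let the period tend to infinity.

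\begin{proof}[Proof of Theorem \ref{main}]
Take $L_{n}\to+\infty$, let $(s_{n},u_{n})$ be given by Theorem \ref{critical}, and let $h_{n}$ be the corresponding waves \eqref{hu}. By Proposition \ref{poz} they have $R\le 10^{-3}$, and both $s_{n}$ and $\|\eta_{n}\|$ are bounded. In particular the periods $L_{n}e^{s_{n}}$ tend to infinity. By Proposition \ref{bounds}, each $h_{n}$ solves \eqref{P} and satisfies \eqref{eb}. Then \eqref{K1} shows that $K(h_{n})$ is bounded too.

By \eqref{eb}, the sequence $\{h_{n}\}$ is bounded in $C^{2}$, and $S_{n}'$ is uniformly bounded by \eqref{EL}. Since $b_{n}$ is bounded, the mean value theorem bounds $b_{n}'$ at some point of each unit interval. Hence $S_{n}$ is uniformly bounded, and $\{h_{n}\}$ is bounded in $C^{4}$. As $h_{n}\ge\alpha/2$, local Schauder estimates and \eqref{EL} now give uniform bounds for all derivatives of $h_{n}$ and $\psi_{n}$.

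We normalise the waves by means of Lemma \ref{amplitude}. If $\frac{11}{10}\sqrt{\alpha}<1$, we translate them so that $h_{n}(0)\le\frac{11}{10}\sqrt{\alpha}$. Otherwise we translate them so that
\[
|\eta_{n}(0)|+|\eta_{n}'(0)|+|\eta_{n}''(0)|\ge\eps_{0}.
\]
Along a subsequence, $h_{n}(x)$ and $\psi_{n}(x,y\,h_{n}(x))$ converge with all their derivatives, locally uniformly on $\R\times[0,1]$. The limit gives a smooth solution $(h,\psi)$ of \eqref{P} with
\[
h\not\equiv 1,\qquad \frac{\alpha}{2}\le h\le 2,\qquad h'^{2}\le\frac15 .
\]
By Fatou's lemma, $\eta\in H^{2}(\R)$ and $\nabla(y-\psi)\in L^{2}(\Omega)$. In particular $\eta$ vanishes at infinity. Finally, $\inf h\le\frac{11}{10}\sqrt{\alpha}$ follows from the normalisation in the first case, and from $\inf h\le 1$ in the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG}
R. Ahmad, M.D. Groves, Spatial dynamics and solitary hydroelastic surface waves, Water Waves 6 (2024) 5--47.

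\bibitem{AAS}
B.F. Akers, D.M. Ambrose, D.W. Sulon, Periodic traveling interfacial hydroelastic waves with or without mass, Z. Angew. Math. Phys. 68 (2017), Paper No. 141.

\bibitem{AR}
A. Ambrosetti, P.H. Rabinowitz, Dual variational methods in critical point theory and applications, J. Funct. Anal. 14 (1973) 349--381.

\bibitem{AT}
C.J. Amick, J.F. Toland, On solitary water-waves of finite amplitude, Arch. Rational Mech. Anal. 76 (1981) 9--95.

\bibitem{BT}
P. Baldi, J.F. Toland, Steady periodic water waves under nonlinear elastic membranes, J. Reine Angew. Math. 652 (2011) 67--112.

\bibitem{BR}
J. Bellazzini, D. Ruiz, Finite energy traveling waves for the Gross--Pitaevskii equation in the subsonic regime, Amer. J. Math. 145 (2023) 109--149.

\bibitem{BL}
T.B. Benjamin, M.J. Lighthill, On cnoidal waves and bores, Proc. Roy. Soc. London Ser. A 224 (1954) 448--460.

\bibitem{Bu}
B. Buffoni, Existence and conditional energetic stability of capillary-gravity solitary water waves by minimisation, Arch. Ration. Mech. Anal. 173 (2004) 25--68.

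\bibitem{BCT}
B. Buffoni, A.R. Champneys, J.F. Toland, Bifurcation and coalescence of a plethora of homoclinic orbits for a Hamiltonian system, J. Dynam. Differential Equations 8 (1996) 221--279.

\bibitem{CWZ}
J. Chu, Z. Wang, Y. Zhang, Large-amplitude steady solitary water waves with general vorticity, arXiv:2603.19699 (2026).

\bibitem{DJ}
M.-L. Dubreil-Jacotin, Sur la d\'etermination rigoureuse des ondes permanentes p\'eriodiques d'ampleur finie, J. Math. Pures Appl. 13 (1934) 217--291.

\bibitem{GT}
D. Gilbarg, N.S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, Berlin, 1983.

\bibitem{GHW}
M.D. Groves, B. Hewer, E. Wahl\'en, Variational existence theory for hydroelastic solitary waves, C. R. Math. Acad. Sci. Paris 354 (2016) 1078--1086.

\bibitem{GLQW}
C. Gui, S. Lai, G. Qin, J. Wei, Planar Gross--Pitaevskii traveling waves at every subsonic speed, arXiv:2609.08906 (2026).

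\bibitem{GP12}
P. Guyenne, E.I. P\u{a}r\u{a}u, Computations of fully nonlinear hydroelastic solitary waves on deep water, J. Fluid Mech. 713 (2012) 307--329.

\bibitem{GP14}
P. Guyenne, E.I. P\u{a}r\u{a}u, Finite-depth effects on solitary waves in a floating ice sheet, J. Fluids Struct. 49 (2014) 242--262.

\bibitem{survey}
S.V. Haziot, V.M. Hur, W.A. Strauss, J.F. Toland, E. Wahl\'en, S. Walsh, M.H. Wheeler, Traveling water waves --- the ebb and flow of two centuries, Quart. Appl. Math. 80 (2022) 317--401.

\bibitem{IT}
A.T. Il'ichev, V.Ya. Tomashpolskii, Soliton-like structures on a liquid surface under an ice cover, Theoret. and Math. Phys. 182 (2015) 231--245.

\bibitem{Je}
L. Jeanjean, Existence of solutions with prescribed norm for semilinear elliptic equations, Nonlinear Anal. 28 (1997) 1633--1659.

\bibitem{LM}
S. Liu, S. Mosconi, On the Schr\"odinger--Poisson system with indefinite potential and $3$-sublinear nonlinearity, J. Differential Equations 269 (2020) 689--712.

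\bibitem{MVW}
P.A. Milewski, J.-M. Vanden-Broeck, Z. Wang, Hydroelastic solitary waves in deep water, J. Fluid Mech. 679 (2011) 628--640.

\bibitem{PD}
E.I. P\u{a}r\u{a}u, F. Dias, Nonlinear effects in the response of a floating ice plate to a moving load, J. Fluid Mech. 460 (2002) 281--305.

\bibitem{PT}
L.A. Peletier, W.C. Troy, Spatial Patterns: Higher Order Models in Physics and Mechanics, Birkh\"auser, Boston, 2001.

\bibitem{PlT}
P.I. Plotnikov, J.F. Toland, Modelling nonlinear hydroelastic waves, Philos. Trans. R. Soc. A 369 (2011) 2942--2956.

\bibitem{SvdB}
D. Smets, J.B. van den Berg, Homoclinic solutions for Swift--Hohenberg and suspension bridge type equations, J. Differential Equations 184 (2002) 78--96.

\bibitem{SHKL}
V.A. Squire, R.J. Hosking, A.D. Kerr, P.J. Langhorne, Moving Loads on Ice Plates, Kluwer, Dordrecht, 1996.

\bibitem{T08}
J.F. Toland, Steady periodic hydroelastic waves, Arch. Ration. Mech. Anal. 189 (2008) 325--362.

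\bibitem{Tu}
R.E.L. Turner, Internal waves in fluids with rapidly varying density, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 8 (1981) 513--573.

\bibitem{Wh}
M.H. Wheeler, Large-amplitude solitary water waves with vorticity, SIAM J. Math. Anal. 45 (2013) 2937--2994.

\bibitem{Wi}
M. Willem, Minimax Theorems, Birkh\"auser, Boston, 1996.

\end{thebibliography}

\end{document}
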